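\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{result}{Theorem}
\newtheorem*{known}{Theorem S}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\torus}{\mathbb{T}^d}
\newcommand{\el}{\mathcal{L}}
\newcommand{\strip}{\mathcal{S}}
\newcommand{\nbhd}{\mathcal{N}}
\newcommand{\bad}{\mathcal{B}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Summation of the whisker expansion]{Summation of the Whisker Expansion for the Quasiperiodically Forced Pendulum}
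\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a pendulum coupled to anisochronous rotators, Stenlund proved that each order of the perturbation series of the unstable whisker continues analytically to a uniform neighbourhood of the time axis. We determine how far the sum continues.

The range is the reciprocal of the splitting of the whiskers, uniformly in the limit of rapid forcing. For perturbations entire in the pendulum angle we find the exact asymptotics of the radius of convergence at large times. For trigonometric perturbations and fixed real coupling, the sum continues to a uniform neighbourhood if and only if the whiskers coincide.
\end{abstract}

\maketitle

\section{Main Concepts and Results}

\subsection{Background and history}
Hyperbolic tori with Diophantine frequencies survive small analytic perturbations, and so do their local stable and unstable manifolds, the whiskers \cite{Graff}. For a pendulum coupled to rotators, Gallavotti \cite{Gallavotti} and Gentile \cite{Gentile} obtained the whiskers by summing their perturbation series. Stenlund \cite{S1} gave a renormalization group construction. He parametrizes the unstable whisker by an angle $\theta$ and by a variable $z$ that grows exponentially with time.

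The first theorem of \cite{S1} says that the series converges for $z$ near $[-1,1]$. The second says that each of its coefficients continues to an infinite wedge around the real $z$-axis. This continuation was used in \cite{S2} to study the splitting of the whiskers. It is pointed out in \cite{S1} that one should not expect the series to converge on an unbounded domain, but no result is proved there in either direction.

Continuations of the actual whiskers to complex domains are central to the theory of exponentially small splitting; see Sauzin \cite{Sauzin}, Lochak, Marco and Sauzin \cite{LMS}, and Baldom\'a, Fontich, Guardia and Seara \cite{BFGS}. These works need only the part of the whisker that has not yet returned to the torus, that is, a bounded range of $z$. The real motion after the return is described by the separatrix map \cite{Chirikov,Treschev}. A link between splitting and the singularities of solutions in complex time has been known since Ziglin \cite{Ziglin}; see also Goriely and Tabor \cite{GT}.

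We know of no earlier determination of the domain of convergence for large $z$. That is the subject of this article.

\subsection{The model}
Consider
\[
\mathcal H=\tfrac12I^2+g^2\cos\phi+\tfrac12A^2-\lambda f(\phi,\psi),
\qquad \phi\in\R/2\pi\Z,\quad\psi\in\torus,
\]
with $0<g<g_0$. The function $f$ is real-analytic, and holomorphic on
\[
\strip=\{|\im\phi|<R,\ |\im\psi|<\eta\},\qquad 0<R,\eta\le\infty .
\]
The frequency $\omega\in\R^d$ satisfies $|\omega\cdot k|>|k|^{-\nu}$ for $k\in\Z^d\setminus\{0\}$. Norms are Euclidean, and the dot product is bilinear.

We measure time in units of $1/g$ and put $\eps=\lambda g^{-2}$, $w=\omega/g$ and $x=(\phi,\psi)$. The equations of motion become
\begin{equation}\label{eq:ode}
\ddot x=F(x):=(\sin\phi,0)+\eps\nabla f(x)=-\nabla V(x),\qquad V=\cos\phi-\eps f .
\end{equation}
A whisker is a family of orbits $x(t)=q(ze^{\mu t},\theta+wt)$, where $q=X+(0,\theta)$ and $X=(\Phi,\Psi)$ is periodic in $\theta$. Here $\gamma=g\mu$ is the Lyapunov exponent. Thus
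\begin{equation}\label{eq:pde}
\el^2q=F(q),\qquad \el=w\cdot\de_\theta+\mu z\de_z .
\end{equation}
For $\eps=0$ we have $\mu=1$ and $X^0=(\Phi^0,0)$, with $\Phi^0(z)=4\arctan z$. Near $z=\infty$ we read $\Phi^0(z)=2\pi-4\arctan(1/z)$. The two formulae agree for $\re z>0$.

We use the following part of \cite[Theorem 1]{S1}. The uniformity in $g$ is contained in Theorems 2.1, 3.2 and 4.4 there.

\begin{known}
There are $\eps_0,\tau,\sigma,C>0$, independent of $g\in(0,g_0)$, a holomorphic function $\mu(\eps)$, and solutions $X^u$, $X^s$ of \eqref{eq:pde} with the following properties. The map $X^u$ is holomorphic in $(z,\theta,\eps)$, and $X^s$ in $(1/z,\theta,\eps)$, on the set where the first variable has modulus less than $\tau$, $|\im\theta|<\sigma$ and $|\eps|<\eps_0$. All three functions are real for real arguments, and
\[
|\mu-1|\le C|\eps|,\qquad |X^{u,s}-X^0|\le C|\eps| .
\]
For real $\eps$, the maps $X^u(0,\cdot)$ and $X^s(\infty,\cdot)$ parametrize the same invariant torus.
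\end{known}

We shrink $\tau$, $\sigma$ and $\eps_0$ so that all values of $q^{u,s}$ lie in a compact part of $\strip$, modulo periods.

\begin{remark}
In \cite{S1} the function $f$ is even. Parity is not used in the construction of $X^u$; it only supplies $X^s$ by reflection. For general $f$, let $X^-$ be the unstable solution for $f(-x)$, with exponent $\mu^-$, and set $X^s(z,\theta)=(2\pi,0)-X^-(1/z,-\theta)$. Let $\eps$ be real. The two tori agree by the uniqueness in \cite[Theorem 2.1]{S1}. Along an orbit on the torus, the linearizations of $X^u$ and $X^s$ give two solutions of the variational equation. Their Wronskian is constant and has modulus $e^{(\mu-\mu^-)t}(32+O(\eps))$; time derivatives are controlled by \eqref{eq:landau} below. Hence $\mu^-=\mu$. We therefore assume no parity.
\end{remark}

We treat the branch $\re z>0$. The other branch is reduced to it by $(\phi,z)\mapsto(-\phi,-z)$.

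Two geometric facts about $\Phi^0$ will recur. Since $|\im\Phi^0(z)|=2\bigl|\log|(z+i)/(z-i)|\bigr|$, the set
\[
\bad=\{z:|\im\Phi^0(z)|\ge R\}
\]
consists of the two closed discs with diameters $\pm i[\tanh\frac R4,\coth\frac R4]$. If $R=\infty$, these are the points $\pm i$. Moreover, the widest wedge $|\arg z|<\vartheta_R$ that misses $\bad$ is given by
\[
\sin\vartheta_R=\tanh(R/2),\qquad 0<\vartheta_R\le\pi/2 .
\]

\subsection{Main theorems}
Near the section $\phi=\pi$ the whiskers are the graphs of velocity fields $v^u(x)$ and $v^s(x)$. Let $\delta(\eps)$ be the maximum of $|v^u-v^s|$ over a fixed complex neighbourhood of the section, specified in Section~\ref{sec:split}. Always $\delta(\eps)\le C|\eps|$. We say that the whiskers \emph{coincide} if $\delta(\eps)=0$.

For fixed $g$, expand the difference of the pendulum energies on the section:
\begin{equation}\label{eq:M}
\tfrac12\bigl[(v^u_\phi)^2-(v^s_\phi)^2\bigr](\pi,\psi)=\eps^mM(\psi)+O(\eps^{m+1}),\qquad M\not\equiv0 .
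\end{equation}
We put $m=\infty$ if the left side vanishes identically. By Lemma~\ref{lem:split}, this happens exactly when the whiskers coincide for all $\eps$. The coefficient of $\eps$ in \eqref{eq:M} is the classical Melnikov function
\[
\int_\R\frac{2}{\cosh t}\,\de_\phi f(\Phi^0(e^t),\psi+wt)\,dt ,
\]
so typically $m=1$. Finally, write $X^u=\sum_{\ell\ge0}\eps^\ell X^{u,\ell}$.

\begin{result}[Continuation of the sum]\label{thm:sum}
Let $0<\vartheta<\vartheta_R$. There are $\eps_1,\sigma_1,c,C>0$, independent of $g$, such that $X^u$ continues holomorphically to the set
\[
|\eps|<\eps_1,\quad|\im\theta|<\sigma_1,\quad|\arg z|<\vartheta,\quad
\delta(\eps)|z|<c,\quad|\im\mu|\log|z|<c,
\]
and satisfies $|X^u-X^0|\le C(|\eps|+\delta(\eps)|z|)$ there. In particular, every $X^{u,\ell}$ is holomorphic for $|\arg z|<\vartheta$, $|\im\theta|<\sigma_1$, and for each integer $1\le k\le m$,
\begin{equation}\label{eq:coeff}
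|X^{u,\ell}(z,\theta)|\le(Ck)^\ell(1+|z|)^{\ell/k},\qquad\ell\ge1 .
\end{equation}
\end{result}

This contains the continuation statement of \cite[Theorem 2]{S1}. For real $\eps$ the condition on $\im\mu$ is void, so the wedge has length $c/\delta(\eps)$. It is exponentially long whenever the splitting is exponentially small.

The next theorem shows that this length is the right one. For $z>0$ and $\theta\in\torus$, let $\rho(z,\theta)$ be the radius of convergence of $\sum\eps^\ell X^{u,\ell}(z,\theta)$. For $0<b<R$, let $\rho_b(z,\theta)\le\rho(z,\theta)$ be the radius of the largest centred disc on which the series converges and its sum satisfies $|\im\Phi^u|<b$. To produce actual singularities we shall use the condition
\begin{equation}\label{eq:W}
(\tfrac\pi2-\vartheta_R)\,|\omega|<g\eta .
\end{equation}
It holds for every $g$ if $R=\infty$ or $\eta=\infty$. It thus covers all analytic $f$ that are trigonometric polynomials in $\phi$, or in $\psi$.

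\begin{result}[Radius of convergence]\label{thm:radius}
Fix $g$ and suppose $m<\infty$. For $z>0$ and $\theta\in\torus$ put
\[
\theta_*=\theta-w\log z,\qquad s=\eps^mz\,M(\theta_*)/32 .
\]
The following hold as $z\to\infty$.
\begin{enumerate}
\item[(a)] $X^u(z,\theta)-(2\pi+4\arctan s,0)\to0$, uniformly as long as $|\eps|^mz$ is bounded and $|s|\le S$, for any $S<\tanh(R/4)$.
\item[(b)] Uniformly on sets where $|M(\theta_*)|$ is bounded away from zero,
\[
\rho_b^m\,z\,|M(\theta_*)|/32\to\tanh(b/4).
\]
\item[(c)] If \eqref{eq:W} holds, then uniformly on the same sets
\[
\tanh(R/4)-o(1)\le\rho^m\,z\,|M(\theta_*)|/32\le\coth(R/4)+o(1).
\]
\end{enumerate}
In particular, if $R=\infty$, then
\[
\rho(z,\theta)\sim\left(\frac{32}{z\,|M(\theta-w\log z)|}\right)^{1/m}.
\]
\end{result}

\begin{remark}
Let $f$ be any analytic function with $m<\infty$. By (a) and Cauchy's formula, $\Phi^{u,m}=z\,(M(\theta_*)/8+o(1))$. So the power of $|z|$ in \eqref{eq:coeff}, with $k=m$, cannot be lowered, and for no $\eps\neq0$ are the terms of the series bounded on $z>0$. Under \eqref{eq:W}, part (c) shows that for every $\eps\neq0$ the series diverges at some real $(z,\theta)$. This confirms the expectation voiced in \cite{S1}.
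\end{remark}

\begin{example}
For $d=1$ and $f=(\cos\phi-1)\cos\psi$ one finds $m=1$ and $M(\psi)=-2\pi w^2\sin\psi/\sinh(\pi w/2)$. Hence, for $w>0$,
\[
\rho(z,\theta)\sim\frac{16\sinh(\pi w/2)}{\pi w^2\,z\,|\sin(\theta-w\log z)|}.
\]
\end{example}

Divergence of the series does not by itself prevent the sum from continuing. Fix a real $\eps$. Then $X^u$ is real-analytic for all $z>0$, because real orbits exist for all time. Let $r(Z)$ be the supremum of those $r\le1$ for which $X^u$ continues holomorphically to
\[
\mathcal U(Z,r)=\{0<|z|<Z,\ |\arg z|<r\}\times\{|\im\theta|<r\}.
\]
Define $r_b(Z)\le r(Z)$ by requiring in addition that $|\im\Phi^u|<b$ there.

\begin{result}[Fixed coupling]\label{thm:fixed}
Let $0<b<R$. There are $\eps_2,C_0>0$, independent of $g$, such that the following holds for real $|\eps|<\eps_2$.
\begin{enumerate}
\item[(a)] If the whiskers coincide, then $X^u$ is holomorphic, and equal to $X^0+O(\eps)$, on the whole wedge $|\arg z|<\vartheta$, $|\im\theta|<\sigma_1$ of Theorem~\ref{thm:sum}.
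\item[(b)] If they do not, there are an integer $j\ge1$ and constants $c,C>0$, depending on $\eps$ and $g$, such that
\[
c\,Z^{-1-C_0|\eps|}\le r_b(Z)\le C\,Z^{-1/j},\qquad Z\ge2 .
\]
One can take $j=1$ if the whiskers intersect transversally, within their energy level, at a point of the section.
\item[(c)] In case (b), if $f$ is a trigonometric polynomial, then also
\[
r(Z)\le C\,Z^{-1/j}\log Z .
\]
If instead \eqref{eq:W} holds and $|\eps|$ is below a threshold depending on $g$, then $r(Z)\le CZ^{-1/j}$.
\end{enumerate}
\end{result}

For trigonometric $f$, therefore, the continuation theorem of \cite{S1} holds for the sum on a given branch \emph{if and only if the whiskers coincide on that branch}. The range of $\eps$ in this statement is independent of $g$.

\begin{remark}
Three points are left open. If $R$ and $\eta$ are finite and \eqref{eq:W} fails, our upper bounds concern only $\rho_b$ and $r_b$. We then do not exclude a further continuation with large imaginary part. We do not know whether $j=1$ is always possible. Finally, if $m=\infty$, then \eqref{eq:coeff} gives $\rho\ge c/\log(2+z)$, and we do not decide whether the logarithm is needed.
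\end{remark}

\subsection{Strategy}
We compare an orbit on the unstable whisker with the orbit on the stable whisker that starts at the same position. The variational equation along the latter is solved explicitly by reduction of order, as in the Lagrangian approach to KAM theory \cite{SZ}. This gives Theorem~\ref{thm:sum}.

The same estimate shows that the orbit leaves the torus again along a second, complex, copy of the separatrix. This is a complex version of the separatrix map, and $32$ is the familiar constant of that map \cite{Chirikov}. The second copy has branch points. Their monodromy survives the perturbation and yields the singularities in Theorem~\ref{thm:radius}.

For Theorem~\ref{thm:fixed} we produce the same second excursion at fixed $\eps$, starting near a homoclinic orbit. For trigonometric $f$ we add a bound of Schottky type, which needs no smallness assumption.

Until Section~\ref{sec:fixed}, constants and the meaning of ``small $\eps$'' are independent of $g$, unless $g$ is said to be fixed.

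\section{The Splitting}\label{sec:split}

\subsection{Continuation along characteristics}
Given $(z,\theta)$ with $|\im\theta|<\sigma$, choose $T\ge0$ with $|ze^{-\mu T}|<\tau$. Solve \eqref{eq:ode} for the real time $T$, with initial data $(q^u,\el q^u)(ze^{-\mu T},\theta-wT)$. If the solution stays in $\strip$, we call its endpoint $q^u(z,\theta)$. By \eqref{eq:pde} the result does not depend on $T$. The set of $(z,\theta,\eps)$ reached in this way is open, and $q^u$ is holomorphic on it. We continue $q^s$ likewise, backwards in time.

On a time interval of length one we have the elementary inequality
\begin{equation}\label{eq:landau}
\sup|\dot y|\le2\sup|y|+\sup|\ddot y| .
\end{equation}
It lets us estimate velocities without meeting the large vector $w$. Fix $\vartheta<\vartheta_1<\vartheta_2<\vartheta_R$ and let
\[
\mathbb U=\{|z|<\tau\}\cup\{|z|<3,\ |\arg z|<\vartheta_2\}.
\]

\begin{lemma}\label{lem:local}
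For small $\eps$ and $|\im\theta|<\sigma$, the map $q^u$ is defined for $z\in\mathbb U$, and $q^s$ for $1/z\in\mathbb U$. Both satisfy
\[
|q-(\Phi^0(z),\theta)|+|\el q-(z\de_z\Phi^0(z),w)|\le C|\eps| .
\]
\end{lemma}

\begin{proof}
Along a characteristic, $y=X^u-X^0$ solves
\[
\ddot y=\bigl(\sin(\Phi^0+y_\phi)-\mu^2\sin\Phi^0,\,0\bigr)+\eps\nabla f=O(|y|+|\eps|).
\]
In the disc $|z|<\tau$ we have $y=O(\eps)$, hence $\dot y=O(\eps)$ by \eqref{eq:landau}. The rest of $\mathbb U$ is reached in bounded time, during which $\arg z$ changes by $O(\eps)$. So $\Phi^0$ stays in a compact part of $|\im\phi|<R$, and Gronwall's inequality applies. The stable case is symmetric.
\end{proof}

\subsection{The whiskers as graphs}
Let $\nbhd$ be the image of
\[
\{\tfrac12\le|z|\le2,\ |\arg z|\le\vartheta_1\}\times\{|\im\theta|\le\sigma/2\}
\]
under $(z,\theta)\mapsto(\Phi^0(z),\theta)$. This map is biholomorphic on the overlap of the two domains in Lemma~\ref{lem:local}. Hence, for small $\eps$, both $q^u$ and $q^s$ have holomorphic inverses near $\nbhd$, which are $O(\eps)$-close to each other. We define
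\[
v^{u,s}=(\el q^{u,s})\circ(q^{u,s})^{-1},\qquad\Delta=v^u-v^s,\qquad\delta(\eps)=\max_\nbhd|\Delta|\le C|\eps| .
\]

The next lemma collects known facts. The potential $D$ goes back to Eliasson \cite{Eliasson}; see also \cite{DG}. The vector field $v^u+v^s$ is the one used by Sauzin \cite{Sauzin}.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item[(a)] Let $Q$ be the Jacobian matrix of $q^u$ or $q^s$ with respect to $(\log z,\theta)$. Then $Q^T\el Q$ is symmetric.
\item[(b)] $\Delta=\nabla D$ for a holomorphic function $D$, periodic in $\psi$, and $(v^u+v^s)\cdot\nabla D=0$.
\item[(c)] The order of vanishing of $\Delta$ at $\eps=0$ is the number $m$ in \eqref{eq:M}. If $\Delta=\eps^m\Delta_m+O(\eps^{m+1})$, then $M=2\Delta_{m,\phi}(\pi,\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By analyticity it suffices to prove (a) and (b) for real arguments.

Along a characteristic the columns of $Q$ solve the variational equation, whose matrix is symmetric. So $W=Q^T\el Q-(\el Q)^TQ$ is constant along characteristics. As the orbit approaches the torus, the first column of $Q$ and of $\el Q$ tends to zero. Thus the first row and column of $W$ vanish. On the torus, the other entries are invariant under the irrational flow, hence constant. They have the form $\de_i(\el q\cdot\de_jq)-\de_j(\el q\cdot\de_iq)$, so their mean is zero. Therefore $W=0$, which is (a).

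By (a), the form $\el q\cdot dq$ is closed. Its periods over the $\theta$-circles are thus those on the torus, and are the same for both whiskers. So $\Delta=\nabla D$. Both whiskers have the energy of the torus, whence $v^u\cdot v^u=v^s\cdot v^s$. This proves (b).

Let $\Delta_k=\nabla D_k$ be the first nonzero Taylor coefficient of $\Delta$. By (b), $D_k$ is constant along the field $(2\sin(\phi/2),w)$. On the section this reads $2\Delta_{k,\phi}=-w\cdot\de_\psi D_k$. If this function vanished, $D_k$ would be constant on the section, hence near it, contradicting $\Delta_k\not\equiv0$. The left side of \eqref{eq:M} equals $(2+O(\eps))\Delta_\phi$, so (c) follows.
\end{proof}

\section{The Second Excursion}\label{sec:excursion}

\subsection{Return to the torus}
Take a point $x_0=q^u(z_u,\theta_u)=q^s(z_s,\theta_s)\in\nbhd$. In this section $\Delta$ stands for $\Delta(x_0)$. Put
\[
z(t)=z_se^{\mu t},\qquad n(t)=e^{t\re\mu},\qquad x^s(t)=q^s(z(t),\theta_s+wt).
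\]
For small $\eps$ the orbit $x^s=(\phi^s,\psi^s)$ is defined for all $t\ge0$. Indeed, $z(t)$ enters the region $|z|>2/\tau$ in bounded time, before it can spiral out of the wedge.

Let $x=(\phi,\psi)$ be the solution of \eqref{eq:ode} with $x(0)=x_0$ and $\dot x(0)=v^u(x_0)$. As long as it stays in $\strip$,
\[
x(t)=q^u(z_ue^{\mu t},\theta_u+wt).
\]
The difference $\xi=x-x^s$ has $\xi(0)=0$ and $\dot\xi(0)=\Delta$. Its growth is governed by
\[
p=z\de_zq^s(z_s,\theta_s)\cdot\Delta,\qquad s(t)=\frac{p\,z(t)}{32},\qquad y=|p|+|\Delta|^2 .
\]
Note that $|p|\le C|\Delta|$. In Section~\ref{sec:fixed} we shall need the case in which $|p|$ is much smaller than $|\Delta|$.

\begin{proposition}\label{prop:return}
There are $a,C>0$ such that, if $\eps$ is small and $y\,n(T)\le a$, then $x$ stays in a fixed compact part of $\strip$ for $0\le t\le T$, and
\[
|\xi(t)-(4s(t),0)|\le C\bigl(|\eps|\,yn+y^2n^2+|\Delta|^2n+|\Delta|(1+t)\bigr),\qquad n=n(t).
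\]
\end{proposition}

The proof is given in Subsection~\ref{sub:return}. We first draw two consequences.

\subsection{Departure from the torus}

\begin{proposition}\label{prop:limit}
Consider a sequence of data $(g,\eps,x_0,T)$ along which
\[
\eps\to0,\qquad T\to\infty,\qquad|\Delta|^2n(T)\to0,\qquad s(T)\to s\in\C .
\]
Let $t_1\in\R$ be such that the segment $[0,se^{t_1}]$ misses $\bad$. Then eventually $x$ stays in $\strip$ on $[0,T+t_1]$, and
\[
\phi(T+t)\to2\pi+4\arctan(se^t),\qquad(\psi-\psi^s)(T+t)\to0,
\]
in $C^1$ on compact subsets of $t\le t_1$.
\end{proposition}

\begin{proof}
The numbers $y\,n(T)$ are bounded. So for a large fixed $L$, Proposition~\ref{prop:return} applies on $[0,T-L]$. Since
\[
|\Delta|(1+T)=\bigl(|\Delta|^2n(T)\bigr)^{1/2}\,(1+T)\,n(T)^{-1/2}\to0,
\]
it gives, with a constant $C'$ independent of $t$,
\[
\limsup|\xi(T+t)-(4se^t,0)|\le C'e^{2t},\qquad t\le-L .
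\]
Also $\phi^s(T+t)\to2\pi$. The equations of motion give
\[
\ddot\phi=\sin\phi+O(\eps),\qquad\ddot\psi-\ddot\psi^s=O(\eps).
\]
By \eqref{eq:landau} and the Arzel\`a--Ascoli theorem, every subsequence of $(\phi,\psi-\psi^s)(T+\cdot)$ has a further subsequence converging locally in $C^1$ on $t\le-L$.

The second component of a limit is affine and $O(e^{2t})$, so it is zero. The first solves the pendulum equation and equals $2\pi+4se^t+O(e^{2t})$. It therefore lies on the unstable curve of the saddle and equals $2\pi+4\arctan(se^t)$. Gronwall's inequality extends the convergence to the bounded interval $[-L,t_1]$, on which the limit stays in $|\im\phi|<R$.
\end{proof}

The function $4\arctan s$ increases by $4\pi$ along a loop around $i$. The next lemma transfers this to the perturbed problem.

\begin{lemma}\label{lem:monodromy}
Fix $g$, assume \eqref{eq:W}, and let $S>\coth(R/4)$. There is $\kappa>0$ with the following property. Let $\eps$ and $x_0\in\nbhd$ depend holomorphically on a parameter $\chi$ in a disc $|\chi|<\chi_1$. Let $T>1/\kappa$, let $j\ge1$ be an integer, and let $c_1\in\C$ satisfy $|c_1|\chi_1^j>S$. Suppose that, throughout the disc,
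\[
|\eps|+|\im\psi(0)|+|\Delta|^2n(T)+|s(T)-c_1\chi^j|<\kappa .
\]
Then the function $\chi\mapsto\phi(T)$, which is holomorphic near $0$, does not continue holomorphically to the disc.
\end{lemma}

\begin{proof}
By \eqref{eq:W} there is $\alpha\in(\frac\pi2-\vartheta_R,\frac\pi2)$ with $\alpha|w|<\eta$. Put $\beta_\pm=\frac\pi2\pm\alpha$. Let $\Gamma_\pm$ be the path that runs radially from $0$ to $Se^{i\beta_\pm}$ and then along the shorter arc of $|s|=S$ to $iS$. Both paths miss $\bad$, and together they enclose $i$. Fix $L$ with $Se^{-L}<\tanh(R/4)$.

To each $s\in\Gamma_\pm$ we attach a path in complex time from $-L$ to $0$. If $s$ is on the radial part, we take the real segment. If $s=Se^{i\beta}$ is on the arc, we take the polygon
\[
-L\ \longrightarrow\ -L+i(\beta_\pm-\beta)\ \longrightarrow\ i(\beta_\pm-\beta)\ \longrightarrow\ 0 .
\]
These paths depend continuously on $s$. Along them $se^t$ avoids $\bad$ and $|\im t|\le\alpha$. So for real $\psi_*$ the unperturbed solution
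\begin{equation}\label{eq:unpert}
\bigl(2\pi+4\arctan(se^t),\ \psi_*+wt\bigr)
\end{equation}
continues along them within a fixed compact part of $\strip$.

Let $c_1\chi^j=s\in\Gamma_\pm$. By Lemma~\ref{lem:local}, $\dot\psi^s=w+O(\eps)$ and $\im\psi^s=O(\kappa)$. Proposition~\ref{prop:limit} and the compactness of $\Gamma_\pm$ then show the following. If $\kappa$ is small, $(x,\dot x)(T-L)$ is as close as we wish to the phase point of \eqref{eq:unpert} at $t=-L$, with $\psi_*=\re\psi^s(T)$. By continuous dependence, $x(T+\cdot)$ continues along the attached path. Its final $\phi$-value lies within distance $1$ of $2\pi+4\arctan s$, the arctangent being continued along $\Gamma_\pm$.

This final value is holomorphic in $\chi$ for a fixed time path, and it is unchanged by small deformations of the path. We have thus continued $\phi(T)$ along lifts of $\Gamma_+$ and $\Gamma_-$ to the $\chi$-disc. Lift both with one branch of $(s/c_1)^{1/j}$ on the upper half-plane, so that the lifts have the same endpoint. The two values obtained there differ by at least $4\pi-2$.
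\end{proof}

\subsection{Proof of Proposition~\ref{prop:return}}\label{sub:return}
If $\Delta=0$, then $\xi=0$; so assume $\Delta\ne0$. The orbit $x^s$ stays in a fixed compact part of $\strip$. While $\xi$ is small,
\[
\ddot\xi=B(t)\xi+N,\qquad|N|\le C|\xi|^2,
\]
where $B(t)=-\nabla^2V(x^s(t))$ is symmetric.

\textbf{(i) Reduction of order.} Let $Q(t)=(z\de_zq^s,\de_\theta q^s)$, evaluated along $x^s$, so that $\ddot Q=BQ$. Write $Q=\widetilde QE$ with $E=\diag(1/z(t),1,\dots,1)$. Lemma~\ref{lem:local} and Cauchy estimates in $(1/z,\theta)$ give
\[
\widetilde Q=\diag\Bigl(\frac{4z(t)^2}{1+z(t)^2},1,\dots,1\Bigr)+O(\eps).
\]
Hence $\widetilde Q$ and $G=(\widetilde Q^T\widetilde Q)^{-1}$ are bounded, the off-diagonal entries of $G$ are $O(\eps)$, and
\begin{equation}\label{eq:QG}
\widetilde Q=\diag(4,1,\dots,1)+O(|\eps|+n^{-2}),\qquad G_{11}=\tfrac1{16}+O(|\eps|+n^{-2}).
\end{equation}

Put $P=Q^T\dot\xi-\dot Q^T\xi=(P_1,P')\in\C\times\C^d$. Then $\dot P=Q^TN$ and $P(0)=Q(0)^T\Delta$, so
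\begin{equation}\label{eq:P}
P_1(0)=p,\quad|P'(0)|\le C|\Delta|,\quad|\dot P_1|\le C|\xi|^2/n,\quad|\dot P'|\le C|\xi|^2 .
\end{equation}
By Lemma~\ref{lem:split}(a), $P=Q^TQ\,\frac{d}{dt}(Q^{-1}\xi)$. Since $\xi(0)=0$,
\begin{equation}\label{eq:green}
\xi(t)=\widetilde Q(t)E(t)\int_0^t\bigl(E^{-1}GE^{-1}P\bigr)(t')\,dt' .
\end{equation}

Let $\xi_p$ be the right side of \eqref{eq:green} with $P$ replaced by the constant vector $(p,0)$. We have $\int_0^tz(t')^2dt'=(z(t)^2-z_s^2)/2\mu$. With \eqref{eq:QG} this gives
\begin{equation}\label{eq:xip}
\xi_p(t)=\bigl(p\,z(t)/8,\ 0\bigr)+O\bigl(|p|(1+|\eps|n)\bigr).
\end{equation}
Since $\|E(t)E(t')^{-1}\|\le1$ for $t'\le t$, we also have
\begin{equation}\label{eq:rest}
|\xi(t)-\xi_p(t)|\le C\int_0^t\bigl(n|P_1-p|+|P'|\bigr)\,dt' .
\end{equation}

\textbf{(ii) Bootstrap.} Suppose that on an initial part of $[0,T]$
\begin{equation}\label{eq:boot}
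|\xi(t)|\le K_1|\Delta|(1+t)+K_2\,y\,n .
\end{equation}
As $|\Delta|^2n\le yn\le a$, the right side is $O((K_1+K_2)\sqrt a)$. So $\xi$ is small if $a$ is small in terms of $K_1$ and $K_2$. From \eqref{eq:P},
\begin{align*}
|P_1-p|&\le C\bigl(K_1^2|\Delta|^2+K_2^2y^2n\bigr),\\
|P'|&\le C\bigl(|\Delta|+K_1^2|\Delta|^2(1+t)^3+K_2^2y^2n^2\bigr).
\end{align*}
Insert this in \eqref{eq:rest} and use $(1+t)^4\le Cn$. We obtain
\begin{equation}\label{eq:rest2}
|\xi-\xi_p|\le C_1\bigl(|\Delta|\,t+K_1^2|\Delta|^2n+K_2^2y^2n^2\bigr),\qquad|\xi_p|\le C_1|p|\,n,
\end{equation}
with $C_1$ independent of $K_1$ and $K_2$. Hence
\[
|\xi|\le C_1|\Delta|\,t+C_1(1+K_1^2+K_2^2a)\,y\,n .
\]
Choose $K_1=2C_1$, then $K_2=2C_1(2+K_1^2)$, and then $a\le K_2^{-2}$ small. The last bound is at most half of the right side of \eqref{eq:boot}. By continuity, \eqref{eq:boot} holds on all of $[0,T]$. The proposition now follows from \eqref{eq:xip} and \eqref{eq:rest2}. \qed

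\section{Proofs of Theorems \ref{thm:sum} and \ref{thm:radius}}

\subsection{Proof of Theorem~\ref{thm:sum}}
Take $\sigma_1=\sigma/4$. For $|z|\le1$ the claim is Lemma~\ref{lem:local}. For $|z|>1$ put
\[
T=\frac{\log|z|}{\re\mu},\qquad(z_u,\theta_u)=(ze^{-\mu T},\theta-wT).
\]
Then $|z_u|=1$ and $|\arg z_u|\le\vartheta+2c$. So $x_0=q^u(z_u,\theta_u)$ lies in $\nbhd$ if $c$ and $\eps_1$ are small.

We have $n(T)=|z|$ and $y\le C\delta(\eps)$. Thus Proposition~\ref{prop:return} applies for small $c$. It shows that $q^u(z,\theta)=x(T)$ is defined and that $|\xi(T)|\le C\delta(\eps)|z|$. Since $(z_s,\theta_s)=(z_u,\theta_u)+O(\eps)$, Lemma~\ref{lem:local} gives
\[
x^s(T)=q^s\bigl(zz_s/z_u,\ \theta+\theta_s-\theta_u\bigr)=(\Phi^0(z),\theta)+O(\eps).
\]
This proves the first assertion.

For $k\le m$, Lemma~\ref{lem:split}(c) and Schwarz's lemma give $\delta(\eps)\le C(|\eps|/\eps_1)^k$. Consider the disc
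\[
|\eps|\le c'k^{-1}(1+|z|)^{-1/k}.
\]
On it, $\delta(\eps)|z|\le Cc'/\eps_1$ if $c'\le\eps_1$. Also $|\im\mu|\log|z|\le Cc'$, because $\log|z|\le k|z|^{1/k}$. For small $c'$ the disc therefore lies in the domain just obtained, and $X^u-X^0$ is bounded there. Cauchy's estimate gives \eqref{eq:coeff}. \qed

\subsection{Proof of Theorem~\ref{thm:radius}}
Put $T=\log z$ and $(z_u,\theta_u)=(ze^{-\mu T},\theta_*)$. The point $x_0=q^u(z_u,\theta_u)$ depends holomorphically on $\eps$, and $x(T)=q^u(z,\theta)$.

Let $z\to\infty$ with $|\eps|^mz$ bounded. Then $\eps T\to0$. Hence $z_u$, $z_s$, $n(T)/z$ and $z(T)/z$ all tend to $1$, and
\[
x_0=(\pi,\theta_*)+o(1),\qquad z\de_zq^s(z_s,\theta_s)=(2,0)+o(1),\qquad\psi^s(T)=\theta+o(1).
\]
By Lemma~\ref{lem:split}(c), $p=\eps^m(M(\theta_*)+o(1))$ and $|\Delta|=O(|\eps|^m)$. Therefore
\begin{equation}\label{eq:sT}
s(T)=\eps^mz\,M(\theta_*)/32+o(1),\qquad|\Delta|^2n(T)=O(1/z),
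\end{equation}
uniformly in $\theta$ and $\eps$. Proposition~\ref{prop:limit} with $t_1=0$ now gives (a).

Let $|M(\theta_*)|$ be bounded below, and let $S<\tanh(R/4)$. Then $|s|\le S$ describes a disc in the $\eps$-plane on which $|\eps|^mz$ is bounded. For large $z$ the orbit stays in $\strip$ for all $\eps$ in this disc, so $X^u(z,\theta)$ is holomorphic there. This is the lower bound in (c). Since
\[
\max_{|s|\le S}|\im4\arctan s|=4\artanh S,
\]
part (b) follows from (a).

For the upper bound in (c), take $S'>S>\coth(R/4)$. Apply Lemma~\ref{lem:monodromy} with
\[
\chi=\eps z^{1/m},\qquad j=m,\qquad c_1=M(\theta_*)/32,\qquad|c_1|\chi_1^m=S' .
\]
By \eqref{eq:sT}, its hypotheses hold for large $z$. So $\Phi^u(z,\theta)$ does not continue to $|\chi|<\chi_1$, that is, $\rho^mz|M(\theta_*)|/32\le S'$. \qed

\section{Continuation at Fixed Coupling}\label{sec:fixed}
In this section $g$ and a real $\eps$ are fixed. Constants may depend on them unless we say otherwise. Part (a) of Theorem~\ref{thm:fixed} is the case $\delta(\eps)=\im\mu=0$ of Theorem~\ref{thm:sum}. From now on we assume $\Delta\not\equiv0$.

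We need two lemmata, whose proofs are deferred to Subsection~\ref{sub:lemmata}.

\begin{lemma}\label{lem:curve}
There are an integer $j\ge1$, a number $a_1\ne0$, and a holomorphic curve $\zeta\mapsto x_0(\zeta)\in\nbhd$ near $\zeta=0$, with $x_0(0)\in\{\pi\}\times\torus$, along which
\[
p=a_1\zeta^j+O(\zeta^{j+1}),\qquad|\Delta|^2=O(|\zeta|^{j+1}).
\]
In the transversal case one can take $j=1$.
\end{lemma}

The second lemma is a bound of Schottky type. Its proof adapts the logarithmic derivative method for equidimensional holomorphic maps; compare \cite{CG}.

\begin{lemma}\label{lem:schottky}
Let $V$ be a real trigonometric polynomial in $d+1$ variables, and let $\Lambda$ be the set of its nonzero harmonics. Let $\el$ be a constant vector field on $\C^{d+1}$, and let $E_0\in\C$. Suppose that $q$ maps the ball $|Y|<r\le1$ of $\C^{d+1}$ holomorphically into $\C^{d+1}$, that
\[
V(q)+\tfrac12\,\el q\cdot\el q=E_0,
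\]
and that the component of $q$ orthogonal to $\Lambda$ has derivative bounded by $1$. If the Jacobian determinant $J$ of $q$ satisfies $J(0)\neq0$, then
\[
\sup_{|Y|\le r/2}|q(Y)-q(0)|\le C\Bigl(1+\log\frac1r+\log^+\frac1{|J(0)|}\Bigr),
\]
where $C$ depends only on $V$, $\el$ and $E_0$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:fixed}}
We use the coordinates $Y=(\log z,\theta)$, in which $\el$ is a constant vector field.

\textbf{(i) The lower bound in (b).} Let $(z,\theta)\in\mathcal U(Z,r)$ with $r$ small. For $|z|\le1$, Lemma~\ref{lem:local} and reality give $|\im\Phi^u|\le Cr$. For $|z|>1$ put $T=\mu^{-1}\log|z|$. Compare the orbit on the unstable whisker starting at $(z/|z|,\theta-wT)$ with the real orbit starting at $(1,\re\theta-wT)$. Let $e(t)$ be their Euclidean distance in the variables $(x,\dot x)$. Then $e(0)\le Cr$.

At real points $\|\nabla^2V\|\le1+C'|\eps|$, where $C'$ depends only on $f$. While $e$ is small, this gives
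\[
\dot e\le(1+C'|\eps|)\,e+Ce^2 .
\]
So $e(t)\le2e(0)\exp((1+C'|\eps|)t)$ as long as the right side is small. Finally, $\exp((1+C'|\eps|)T)\le Z^{1+C_0|\eps|}$ with $C_0$ independent of $g$ and $\eps$. The lower bound follows.

\textbf{(ii) The upper bound in (b).} We may assume that $Z$ is large. Define $T$ by $e^{\mu T}=Z/8$. On the curve of Lemma~\ref{lem:curve} set $\zeta=\chi e^{-\mu T/j}$. As $Z\to\infty$, uniformly for bounded $\chi$,
\begin{equation}\label{eq:chi}
s(T)\to c_1\chi^j\quad\text{with }c_1\neq0,\qquad|\Delta|^2n(T)\to0 .
\end{equation}
The endpoint $x(T)$ has the coordinates
\[
Y(\chi)=(\log z_u+\mu T,\ \theta_u+wT).
\]
The point $Y(0)$ is real and has $z\le Z/4$. For bounded $\chi$,
\begin{equation}\label{eq:near}
|Y(\chi)-Y(0)|\le CZ^{-1/j}.
\end{equation}

Choose $S$ with $\tanh(b/4)<S<\tanh(R/4)$, and $\chi_*$ with $c_1\chi_*^j=iS$. By Proposition~\ref{prop:limit} and the compactness of $[0,iS]$, there is $\eps_2>0$ with the following property, provided $|\eps|<\eps_2$ and $Z$ is large. For all $\chi\in[0,\chi_*]$ the orbit stays in $\strip$ up to time $T$, and for $\chi=\chi_*$ we have $\im\phi(T)>b$. The number $\eps_2$ is independent of $g$, because $g$ may vary along the sequences in Proposition~\ref{prop:limit}.

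Suppose that $X^u$ continues to $\mathcal U(Z,r)$, where $r\ge C_2Z^{-1/j}$ and $C_2$ is large. By \eqref{eq:near} the path $Y([0,\chi_*])$ lies in $\mathcal U(Z,r)$. By the identity theorem, the continuation agrees along this path with the value given by the flow. Therefore
\begin{equation}\label{eq:badpoint}
\im\Phi^u(Y(\chi_*))>b .
\end{equation}
This proves $r_b(Z)\le C_2Z^{-1/j}$.

\textbf{(iii) Part (c) under condition \eqref{eq:W}.} Fix $S>\coth(R/4)$, and $\chi_1$ with $|c_1|\chi_1^j>S$. Let $|\eps|<\kappa/2$, with $\kappa$ from Lemma~\ref{lem:monodromy}. By \eqref{eq:chi}, the hypotheses of that lemma hold for large $Z$. So $\Phi^u(Y(\chi))$ does not continue to the disc $|\chi|<\chi_1$. By \eqref{eq:near}, $r(Z)\le CZ^{-1/j}$.

\textbf{(iv) Part (c) for trigonometric $f$.} Suppose again that $X^u$ continues to $\mathcal U(Z,r)$ with $C_2Z^{-1/j}\le r\le1$. Then $q^u$ is holomorphic on the ball $|Y-Y(0)|<r$. Since $V$ is entire, \eqref{eq:pde} and conservation of energy persist there.

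The harmonic $(1,0)$ belongs to $\Lambda$, because $\eps$ is small. If $k\perp\Lambda$, then $\el^2(k\cdot X^u)=0$. Expanding in $z^le^{ik'\cdot\theta}$ near $z=0$ shows that $k\cdot X^u$ is constant. So the component of $q^u$ orthogonal to $\Lambda$ is that of $(0,\theta)$, up to a constant, and Lemma~\ref{lem:schottky} is applicable.

We need a point where the Jacobian is not too small. Let $Q(t)$ be the Jacobian matrix of $q^u$ along the real orbit with $\chi=0$. It solves $\ddot Q=BQ$ with $B$ bounded, and $Q(0)$ is invertible. Hence, for $k\in\C^{d+1}$,
\[
\|k\|_T:=\bigl(|Q(T)k|^2+|\dot Q(T)k|^2\bigr)^{1/2}\ge c\,e^{-CT}|k| .
\]
The real orbit has bounded velocity. It therefore continues, with $B$ bounded, to a disc of fixed radius around the time $T$. For small $h>0$ this gives
\[
Q(T+ih)k=\bigl(Q(T)+ih\dot Q(T)\bigr)k+O(h^2\|k\|_T).
\]
The matrix $Q(T)$ is real, and $Q^T\dot Q$ is symmetric by Lemma~\ref{lem:split}(a). Thus, at time $T$,
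\[
|(Q+ih\dot Q)k|^2=|Qk|^2+h^2|\dot Qk|^2\ge h^2\|k\|_T^2 .
\]
It follows that $|Q(T+ih)k|\ge\frac12h\|k\|_T$.

Take $h=c'r$, with $c'$ so small that $Y'=Y(0)+ih(\mu,w)$ lies within $r/10$ of $Y(0)$. Since $r\ge1/Z$, we obtain $|J(Y')|\ge Z^{-C}$. Apply Lemma~\ref{lem:schottky} on the ball of radius $r/2$ around $Y'$. It yields
\[
|q^u(Y)-q^u(Y(0))|\le C\log Z\qquad\text{for }|Y-Y(0)|\le r/8 .
\]
The value $\Phi^u(Y(0))$ is real. So \eqref{eq:badpoint}, \eqref{eq:near} and Schwarz's lemma give
\[
b<C\,\frac{Z^{-1/j}}{r}\,\log Z .
\]
This is the claimed bound on $r(Z)$. \qed

\subsection{Proofs of Lemmata~\ref{lem:curve} and \ref{lem:schottky}}\label{sub:lemmata}

\begin{proof}[Proof of Lemma~\ref{lem:curve}]
Normalize $D$ to be real at real points. Let $x^*=q^s(z^*,\theta^*)$ maximize $D$ on $\{\pi\}\times\torus$. The function $D$ is constant along $v^u+v^s$, which is transversal to the section. So $x^*$ is a local maximum of $D$ in all real directions. Put
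\[
x_0(\zeta)=q^s(z^*e^\zeta,\theta^*),\qquad u(\zeta)=D(x^*)-D(x_0(\zeta)).
\]
Then $p=-u'(\zeta)$.

We claim that $u\not\equiv0$. Otherwise $x_0(\zeta)$ is a local maximum for every small real $\zeta$, so $\Delta$ vanishes there. Where $v^u=v^s$, the orbit lies on both whiskers, so $\Delta$ vanishes along it. Following the orbit from $x_0(-\mu t)$ for the time $t$, we get $\Delta(q^s(z^*,\theta^*+wt))=0$ for small $t$. By analyticity this holds for all real $t$, and by density $\Delta(q^s(z^*,\cdot))=0$ on $\torus$. Flowing once more gives $\Delta\equiv0$, a contradiction.

So $u$ vanishes to a finite order $j+1\ge2$, which gives the expansion of $p$. Near a local maximum of a $C^2$ function one has $|\nabla D|^2\le C(D(x^*)-D)$; to see this, apply Taylor's formula to $D(x+c\nabla D(x))\le D(x^*)$ with a small $c>0$. Hence $|\Delta|^2=O(|\zeta|^{j+1})$ for real $\zeta$. This bounds the order of vanishing of each component of $\Delta$ from below, so it holds for complex $\zeta$ too.

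In the transversal case, let $x^*$ be the point of transversal intersection instead. The kernel of the Hessian $H$ of $D$ at $x^*$ is spanned by the velocity $v=\mu z\de_zq^s+w\cdot\de_\theta q^s$. The Jacobian of $q^s$ is invertible and $w\ne0$, so $z\de_zq^s$ is not parallel to $v$. Choose a real vector $k$ with $z\de_zq^s\cdot Hk\ne0$. The line $x_0(\zeta)=x^*+\zeta k$ has the required properties with $j=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schottky}]
Write $N=d+1$, and let $A$ be the bracket on the right side of the claimed estimate. Rescale to the unit ball. Then $\el$ becomes $\el/r$, and $\log|J(0)|\ge-CA$. Put
\[
\mathfrak m(\varrho)=\sup_{|Y|\le\varrho}|q(Y)-q(0)| .
\]
For $\frac12\le\varrho<\varrho'\le\frac34$ let
\[
h=\tfrac12(\varrho'-\varrho),\qquad L=A+\log(1/h)+\log(2+\mathfrak m(\varrho')).
\]
By Cauchy's estimates, each derivative of $q$ of a fixed positive order is at most $e^{CL}$ on the ball of radius $\varrho+h$.

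For $k\in\Lambda$, polynomial interpolation provides a differential operator $\mathcal P_k(\de_x)$ with constant coefficients such that $\mathcal P_k(\de_x)V=e^{ik\cdot x}$. Where $J\ne0$, the components of $q$ are local coordinates. Cramer's rule expresses $\de_x$ through $\de_Y$, with denominator $J$. Apply $\mathcal P_k(\de_x)$ to the identity $V(q)=E_0-\frac1{2r^2}\el q\cdot\el q$. We find that, for a fixed integer $K$, the function $J^Ke^{ik\cdot q}$ is a fixed polynomial in $1/r$ and in derivatives of $q$ of positive order.

Since $\Lambda=-\Lambda$, it follows that
\[
|\im k\cdot q|\le CL-K\log|J|\qquad\text{for }|Y|\le\varrho+h .
\]
The function $\log|J|$ is subharmonic, so its mean over the sphere $|Y|=\varrho+h$ is at least $-CA$. The mean of $|\im k\cdot q|$ over this sphere is therefore at most $CL$.

Now $\im k\cdot q$ is harmonic. By the Poisson formula its gradient is at most $CLh^{-2N}$ on $|Y|\le\varrho$. By the Cauchy--Riemann equations the same holds for $k\cdot q$. Together with the hypothesis on the orthogonal component, this gives $\mathfrak m(\varrho)\le CLh^{-2N}$. Using $\log(2+\mathfrak m)\le\sqrt{2+\mathfrak m}$ and Young's inequality, we arrive at
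\[
\mathfrak m(\varrho)\le\tfrac12\mathfrak m(\varrho')+CA\,(\varrho'-\varrho)^{-4N}.
\]
Choose $0<\beta<1$ with $\beta^{-4N}<2$, and iterate this along $\varrho_i=\frac34-\frac14\beta^i$, $i\ge0$. Since $\mathfrak m(\frac34)$ is finite, we obtain
\[
\mathfrak m(\tfrac12)\le CA\sum_{i\ge0}\bigl(\tfrac12\beta^{-4N}\bigr)^i\le C'A .\qedhere
\]
\end{proof}

\end{document}
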